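\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\title{Connectedness of Brill-Noether loci in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\widetilde B^k_{2,d}$ for the locus of semistable bundles of rank two and degree $d$ with at least $k$ sections on a curve of genus $g$, where $k$ and $k-d+2g-2$ are at least four. We prove that on a generic curve this locus is connected whenever its expected dimension is positive. The same holds for bundles with any fixed determinant.
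\end{abstract}

\maketitle

\begin{section}{Introduction}
Let $C$ be a smooth projective complex curve of genus $g\ge 2$ with canonical bundle $K$. Write $B^k_{r,d}$ for the locus of stable bundles of rank $r$ and degree $d$ with at least $k$ independent sections. Write $\widetilde B^k_{r,d}$ for the closed subset of the moduli space of semistable bundles on which $h^0(\operatorname{gr}E)\ge k$. The two agree when $r$ and $d$ are coprime. In rank two their expected dimension is
$$\rho=4g-3-kl,\qquad\hbox{where}\quad l=k-d+2g-2 .$$
For a line bundle $\Lambda$ of degree $d$, the part $\widetilde B^k_{2,\Lambda}$ with determinant $\Lambda$ has expected dimension $\rho-g$.

In rank one, a Brill-Noether locus is non-empty when its expected dimension is non-negative (see \cite{ACGH}). Fulton and Lazarsfeld \cite{FL} proved that it is connected when that dimension is positive. In higher rank the classical statements on existence, dimension, smoothness and irreducibility all have counterexamples on the generic curve (see \cite{GT}). For instance, $B^k_{2,2g-2}$ can have components of different dimensions (\cite{T1}, \cite{T2}). Newstead singled out connectedness as the one property that might survive, and asked whether it does (\cite{N}, Question 2.7). We answer this for the closed loci $\widetilde B^k_{2,d}$ on a generic curve.

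When $k\le3$ or $l\le3$ and $\rho>0$, the locus $B^k_{2,d}$ of a generic curve is known to be irreducible or empty (\cite{S}, \cite{BGMN}, \cite{GT}, Section 6). For larger values, the general results concern existence. Teixidor i Bigas \cite{T1} found a component of $B^k_{2,d}$ of the expected dimension if $d$ is odd and $\rho\ge1$, or if $d$ is even and $\rho\ge 5$. Existence with fixed determinant is studied in \cite{LNS} through the cohomology class of the locus. Connectedness is a statement about all the components at once, including those of excess dimension.

Throughout, \emph{generic} only means that $C$ satisfies the classical Brill-Noether Theorem: if $a,b\ge1$, the line bundles of degree $g-1+a-b$ with at least $a$ sections form a locus of codimension $ab$, which is empty if $ab>g$. We prove the following.

\bigskip

\begin{Thm}\label{main}{\bf Theorem} Assume $k\ge4$ and $l\ge4$.

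a) If $\rho\ge0$, then $\widetilde B^k_{2,d}$ is non-empty on every curve.

b) If $\rho>0$, then $\widetilde B^k_{2,d}$ is connected on a generic curve.

c) If $\rho>1+\frac14(2g-2-d)^2$, then $\widetilde B^k_{2,d}$ is connected on every curve.
\end{Thm}

\begin{Thm}\label{fixed}{\bf Theorem} Assume $k\ge4$, $l\ge4$ and $\rho-g>0$. If $C$ is generic, or if $\rho>1+\frac14(2g-2-d)^2$, then $\widetilde B^k_{2,\Lambda}$ is non-empty and connected for every line bundle $\Lambda$ of degree $d$.
\end{Thm}

\begin{Thm}\label{cor}{\bf Corollary} Let $C$ be a curve with general moduli.

a) If $d$ is odd and $\rho>0$, then $B^k_{2,d}$ is connected or empty, for every $k$.

b) If $k,l\ge4$ and $\rho\ge0$, then $B^k_{2,d}$ is non-empty, except possibly when $d$ is even and $\rho=1$.
\end{Thm}

\bigskip

For even $d$, we make no claim about the connectedness of the open subset $B^k_{2,d}$. On special curves we obtain connectedness only in the range stated.

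The argument of \cite{FL} rests on the ampleness of the dual Picard bundle. We use coherent cohomology instead. The locus is the support of a complex which we break into Schur functors of the Picard complex, in the spirit of Lascoux's resolution \cite{L}. The cohomology of the pieces on the stack of all bundles is controlled by Teleman's Borel-Weil-Bott Theorem \cite{Te1}. The unstable bundles are then removed by the method of weights of \cite{Te2}, \cite{TW} and \cite{HL}. That method was applied to tensor powers of the Poincar\'e bundle in \cite{TT}. In our situation, the inequality between weights that it requires follows from the Brill-Noether Theorem in rank one.
\end{section}

\begin{section}{Proof of connectedness}

We first fix the notation and collect the tools. The involution $E\mapsto K\otimes E^\vee$ exchanges $k$ and $l$. So we assume from now on that
$$4\le k\le l,\qquad e=l-k=2g-2-d,\qquad \rho\ge0 .$$
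Then $g\ge5$. Two cases will be treated by hand:

\smallskip
(A) $\rho=0$ and $k=l$;

(B) $g=5$, which forces $k=l=4$ and $\rho=1$.
\smallskip

\noindent We have the identity $4(g+3-k-l)=\rho-1+(k-4)(l-4)$. It shows that, outside case (A),
\begin{equation}\label{sum}
k+l\le g+3,\quad\hbox{with equality only if } k=4,\ \rho=1 .
\end{equation}

For a partition $\lambda$, we write $S_\lambda$ for the Schur functor, applied to complexes with the usual rule of signs. Thus $S_{(n)}=\Sym^n$. An \emph{iterated extension} of some complexes is a complex obtained from them by finitely many extensions in the derived category.

\begin{Thm}\label{spaces}{\bf Parameter spaces} \rm
Let $\cM_\Lambda$ be the stack of all rank two bundles $E$ with an isomorphism $\det E\cong\Lambda$. Take $J=\Pic^0(C)$ for Theorem \ref{main}, and take $J$ to be the single point $\cO_C$ for Theorem \ref{fixed}. Put
$$\cM=\cM_\Lambda\times J,\qquad \beta=\dim\cM-kl .$$
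So $\beta$ is $\rho$ or $\rho-g$ respectively, and we assume $\beta\ge0$. Let $\cE$ on $C\times\cM$ be the tensor product of the universal bundle with the Poincar\'e bundle. All Poincar\'e bundles are normalized at a fixed point $p\in C$. With $\pi$ the projection to $\cM$, define
$$\cH=(R\pi_*\cE)^\vee=R\pi_*(K\otimes\cE^\vee)[1],\qquad \cG=R\pi_*\cE[1],\qquad\Theta=\det\cH .$$
A \emph{Picard tensor} is a direct summand of a tensor product of copies of $\cH$ and $\cG$. As $\cG=\cH^\vee[1]$, the dual of a Picard tensor is a shift of a Picard tensor.

Let $\cP\to\cM$ be the $\PP^1$-bundle of lines $\xi\subset E_p$. Let $\cN\subset\cP$ be the open substack on which $E$ is semistable and $\xi$ lies in no line subbundle of degree $d/2$. For $d$ odd, this says that $E$ is stable. For $d$ even, it says that the kernel of $E\to E_p/\xi$, which has odd degree, is stable. In both cases $\cN$ is a $\PP^1$-bundle over a stack of stable bundles of odd degree. Hence it is a $\mu_2$-gerbe over a smooth connected projective variety of dimension $kl+\beta+1$, and Serre duality holds on it.

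We write $\cB\subset\cN$ for the closed subset on which $h^0(E)\ge k$.
\end{Thm}

We shall add sections one at a time. Each step has the following form. Let $A\to B$ be a map of vector bundles on a smooth base $X$, and put $c=\rk B-\rk A$. In the bundle $\PP(A)$ of lines, let $X'$ be the zero scheme of $\cO(-1)\to B$. Assume that it has codimension $\rk B$, and let $q:X'\to X$ be the projection. In this setting we write
$$\cH=[B^\vee\to A^\vee],\qquad\cG=[A\to B],$$
both in degrees $-1,0$. Define $\cH'$ and $\cG'$ on $X'$ in the same way from $A/\cO(-1)\to B$. There are distinguished triangles
\begin{equation}\label{tri}
\cH'\to\cH\to\cO(1),\qquad \cG\to\cG'\to\cO(-1)[2].
\end{equation}
Moreover $\det\cH'=(\det\cH)(-1)$ and $\omega_{X'/X}=(\det\cH)(c)$.

The next lemma combines the Eagon-Northcott complexes with Bott's Theorem. Related statements for derived projectivizations and Grassmannians are due to Jiang (\cite{J1}, \cite{J2}).

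\begin{Thm}\label{step}{\bf Lemma} Let $\lambda$ have at most $s$ rows and let $m$ be an integer. There is a distinguished triangle
$$P\to Rq_*\big((S_\lambda\cH')(m)\big)\to Q$$
with the following properties.

a) Either $P=0$, or $P=S_{\lambda^+}\cH[-r]$, where $0\le r\le s$ and $\lambda^+$ is a partition of the form
$$\lambda^+=(\lambda_1-1,\dots,\lambda_r-1,\ m+r,\ \lambda_{r+1},\dots,\lambda_s).$$

b) $Q$ is an iterated extension of the complexes
$$(\det\cH)^{-1}\otimes S_\kappa\cH\otimes{\textstyle\bigwedge^{c-m-|\lambda/\kappa|}}\cG\,[m+1],$$
one for each $\kappa\subset\lambda$ such that $\lambda/\kappa$ has at most one box in each row.
\end{Thm}

\begin{proof}
Let $R=\Sym\cH$. This is the Koszul complex of $B^\vee$ over the graded algebra $\Sym A^\vee$, and its sheafification on $\PP(A)$ resolves $\cO_{X'}$. Let $M$ be the graded $R$-module defined by the triangle $M\to\cH\otimes R\to R(1)$. Its sheafification is $\cH'$. Local cohomology along the zero section of $A$ gives the required triangle, with
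$$P=(S_\lambda M)_m,\qquad Q=R\Gamma_0(S_\lambda M)_m[1].$$
Here the Schur functor is taken over $R$.

The module $S_\lambda M$ has a filtration with quotients $S_\kappa\cH\otimes R(y)[-y]$, where $\kappa$ is as in b) and $y=|\lambda/\kappa|$. The local cohomology of $\Sym A^\vee$ is $\det A\otimes\Sym A$, placed in cohomological degree $\rk A$. Substituting this in the Koszul complex gives
$$R\Gamma_0(R)_m[1]=(\det\cH)^{-1}\otimes{\textstyle\bigwedge^{c-m}}\cG\,[m+1].$$
This proves b).

The complex $P$ is the value at $\cH$ of a finite complex of polynomial functors that depends only on $\lambda$ and $m$. In characteristic zero, such a complex is homotopy equivalent to its cohomology. To find that cohomology we may take $X$ a point, $B=0$ and $A$ of large dimension. Then $Q=0$, so $P$ is the cohomology of $(S_\lambda(\Omega(1)))(m)$ on projective space. Bott's Theorem gives a).
\end{proof}

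\begin{Thm}\label{filt}{\bf Proposition} There is a perfect complex $\cA$ on $\cN$ with support $\cB$ and with the following properties.

a) The number of connected components of $\cB$ is at most $\dim H^0(\cN,\cA)$.

b) There is a distinguished triangle $\cF\to\cA^\vee[kl]\to\cO_\cN[kl]$, where $\cF$ is an iterated extension of complexes $F[j]$ of the form
\begin{equation}\label{block}
\begin{gathered}
F=\Theta^s\otimes S_\lambda\cH\otimes S_\mu\cG,\qquad 1\le s\le k,\qquad j\ge(k-s)(l-s),\\
\lambda\hbox{ has at most $s$ rows and $l-s$ columns},\qquad|\mu|=|\lambda|-se .
\end{gathered}
\end{equation}
\end{Thm}

\begin{proof}
Represent $R\pi_*\cE$ on $\cN$ by a map of vector bundles $A\to B$ with $\rk A\ge k$. This map is a section $\sigma$ of the total space $X_0$ of $\operatorname{Hom}(A,B)$. Let $X_i$ parametrize a point of $X_0$ together with a flag $V_1\subset\dots\subset V_i$ in its kernel, where $\dim V_n=n$. It is a vector bundle over a flag bundle of $A$, so it is smooth.

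Let $\cH_i$ and $\cG_i$ be the complexes attached to $A/V_i\to B$. Each map $X_i\to X_{i-1}$ is as in \ref{step}, with $c=e+i-1$. The composite $f:X_k\to X_0$ has relative dimension $\binom k2-kl$. Put
$$\cA=L\sigma^*Rf_*\cO_{X_k}.$$
It vanishes outside $\cB$. So it is a direct sum of complexes, one supported on each connected component of $\cB$. Given $x\in\cB$, evaluation at a point of $X_k$ over $\sigma(x)$ gives a map from $\cA$ to the structure sheaf of $x$. Its composite with the unit $\cO_\cN\to\cA$ is not zero. Hence the unit has a non-zero component in each summand, which proves a).

By Grothendieck duality,
$$\cA^\vee[kl]=L\sigma^*Rf_*\,\omega_{X_k/X_0}\big[\tbinom k2\big].$$
Let $i=k-n$. We claim that the direct image of $\omega_{X_k/X_0}[\binom k2]$ on $X_i$ is an iterated extension of complexes
\begin{equation}\label{term}
\omega_{X_i/X_0}\otimes(\det\cH_i)^s\otimes S_\lambda\cH_i\otimes S_\mu\cG_i\,\big[j+\tbinom k2-\tbinom n2\big]
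\end{equation}
in which $0\le s\le n$, the partition $\lambda$ has at most $s$ rows and $l-s$ columns, and
$$|\mu|=|\lambda|-s(e+i),\qquad j\ge(n-s)(l-s).$$
We also claim that exactly one term has $s=0$, that this term has $j=nl$, and that it is the last quotient of the extension. The case $n=k$ gives b).

The claims are clear for $n=0$. Now push (\ref{term}) forward to $X_{i-1}$. Here $c=l-n-1$. By (\ref{tri}), $S_\mu\cG_i$ is an iterated extension of complexes $(S_{\mu'}\cG_{i-1})(-x)[2x]$ with $x\ge0$ and $|\mu'|=|\mu|-x$. By the projection formula, we must therefore apply \ref{step} with $m=c-s-x$, and tensor the result with
$$\omega_{X_{i-1}/X_0}\otimes(\det\cH_{i-1})^{s+1}\otimes S_{\mu'}\cG_{i-1}[2x].$$
Passing from $\binom n2$ to $\binom{n+1}2$ in (\ref{term}) adds $n$ to $j$.

The term coming from $P$ has exponent $s+1$. Its partition $\lambda^+$ has at most $s+1$ rows. It has at most $\max(m,\lambda_1-1)\le l-s-1$ columns. We have $|\mu'|=|\lambda^+|-(s+1)c$. Since $r\le s\le n$, the new value of $j$ is
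$$j+n+2x-r\ \ge\ j\ \ge\ (n-s)(l-s-1).$$

The terms coming from $Q$ have exponent $s$ and partitions $\kappa\subset\lambda$. The accompanying functor of $\cG_{i-1}$ is a sum of Schur functors of degree
$$|\mu|+s-|\lambda/\kappa|=|\kappa|-sc .$$
The new value of $j$ is
$$j+n+2x+m+1\ =\ j+x+l-s\ \ge\ (n+1-s)(l-s).$$

Finally, a term with exponent zero can only come from the part $Q$ of the term with $s=0$. There $\lambda$ and $\mu$ are empty and $x=0$, so $j$ increases by exactly $l$.
\end{proof}

The following statement will be proved in the next section.

\begin{Thm}\label{van}{\bf Proposition} Exclude cases (A) and (B). Assume that $C$ is generic or that $\rho>1+e^2/4$. Then for all $F$ and $j$ as in (\ref{block}),
$$H^i(\cN,\omega_\cN\otimes F[j])=0\qquad\hbox{for } i\ge2 .$$
\end{Thm}

\begin{proof}[Proof of \ref{main} and \ref{fixed}]
Assume first that the hypotheses of \ref{van} hold. By Serre duality, $H^0(\cN,\cA)$ is dual to $H^{\beta+1}(\cN,\omega_\cN\otimes\cA^\vee[kl])$. So \ref{filt} gives an exact sequence
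$$H^{\beta+1}(\omega_\cN\otimes\cF)\to H^0(\cA)^*\to\mathbb C\to H^{\beta+2}(\omega_\cN\otimes\cF).$$
As $\beta\ge0$, the last group vanishes by \ref{van}. Hence $\cA\neq0$ and $\cB$ is not empty. If $\beta>0$, the first group vanishes too. Then $H^0(\cA)=\mathbb C$ and $\cB$ is connected.

The image of $\cB$ in the moduli space is a closed subset of $\widetilde B^k_{2,d}$, or of $\widetilde B^k_{2,\Lambda}$. We check that it is the whole locus. A semistable bundle which is not of the form $L\oplus L$ has at most two line subbundles of degree $d/2$. So it underlies a point of $\cN$. It is therefore enough to show that a bundle $L\oplus L$ with $k$ sections is a limit of such bundles with $k$ sections.

Suppose the determinant varies. The line bundles $L'$ of degree $d/2$ with $h^0(L')\ge\lfloor k/2\rfloor$ form a locus of dimension at least $g-kl/4>0$ at $L$. We use the bundles $L\oplus L'$. Suppose the determinant is fixed. The determinantal locus $h^0\ge k$ in $\cM_\Lambda$ has dimension at least $\beta\ge0$ at each of its points. The finitely many bundles $L\oplus L$ form a substack of dimension $-3$, and semistability is an open condition. So again $L\oplus L$ is a limit of the required kind.

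In case (A) only existence is asserted. There $d=2g-2$, $k=2k_1+1$ and $g=k_1^2+k_1+1$. By \cite{T2}, Theorem 1.1, a curve with general moduli of genus at least $k_1^2+k_1+1$ carries a stable bundle of rank two and canonical determinant with $2k_1+1$ sections.

In case (B), let $C$ be generic. The strictly semistable part of $\widetilde B^4_{2,8}$ is the image of $W^1_4\times W^1_4$, which is non-empty and connected. Let $E$ be stable with $h^0(E)\ge4$. As $C$ has no pencil of degree three, no line subbundle of $E$ has two independent sections. So the kernel of $\bigwedge^2H^0(E)\to H^0(\det E)$ contains no non-zero decomposable vector, and this map has rank at least $2h^0(E)-3$. It follows that $h^0(E)=4$, that $\det E=K$, and that the map is onto.

Thus $E$ is generated by its sections and maps $C$ into a smooth hyperplane section of $\operatorname{Gr}(2,4)$. This section is a smooth quadric containing the canonical curve, and $E$ is the restriction of its dual spinor bundle. We obtain an injective morphism from $B^4_{2,8}$ to the affine variety of smooth quadrics in $\PP^4$. A connected component of $\widetilde B^4_{2,8}$ contained in $B^4_{2,8}$ would be complete of dimension at least $\rho=1$, which is impossible. So $\widetilde B^4_{2,8}$ is connected.

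We have now proved \ref{main} a) for a curve with general moduli. It follows for every curve, because the relative moduli space of semistable bundles is proper and $h^0$ is upper semicontinuous.
\end{proof}

\begin{proof}[Proof of \ref{cor}]
Part a) follows from \ref{main} and from the results quoted in the introduction for $k\le3$ or $l\le3$.

For b), note that $\rho$ is odd if $d$ is odd, and that $\rho\equiv1\pmod 4$ if $d$ and $k$ are even. By \cite{T1}, only the case of even $d$, odd $k$ and $\rho\le4$ remains. A strictly semistable point would give a line bundle of degree $d/2$ with $(k+1)/2$ sections. Then $(k+1)(l+1)\le4g$, that is, $\rho\ge k+l-2\ge8$. So the bundles given by \ref{main} a) are stable.
\end{proof}
\end{section}

\begin{section}{Proof of vanishing}

Two known results are needed. Recall that $\Pic(\cM_\Lambda)$ is generated by the restriction $\Theta_\Lambda$ of $\Theta$, and that $\omega_{\cM_\Lambda}=\Theta_\Lambda^{-4}$. On $\cM$, the bundle $\Theta$ is the exterior product of $\Theta_\Lambda$ with an ample line bundle on $J$.

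For $z\in C$, the stack of lines in $E_z$ is a $\PP^1$-bundle in two ways. The projection $\pi_1$ to $\cM_\Lambda$ forgets the line. The projection $\pi_2$ to $\cM_{\Lambda(-z)}$ is the Hecke transform. The bundle $\pi_1^*\Theta_\Lambda$ has degree $1$ on the fibers of $\pi_2$. The relative canonical bundle of either projection has degree $2$ on the fibers of the other one.

\begin{Thm}\label{bwb}{\bf Borel-Weil-Bott Theorem} (\cite{Te1}) Let $h\ge0$ and let $y_1,\dots,y_r$ be distinct points of $C$. On $\cM_\Lambda$, the bundle $\Theta_\Lambda^h\otimes\bigotimes_i\Sym^{n_i}\cE_{y_i}$ has no cohomology outside degree $\sum_i\lfloor n_i/(h+2)\rfloor$.
\end{Thm}

For even $d$ this is Teleman's theorem for the group $SL_2$. For odd $d$, apply $R\pi_{2*}\pi_1^*$ at a new point $z$. This changes the parity of the degree and adds a factor $\Sym^h\cE_z$, which does not affect the sum.

\begin{Thm}\label{strata}{\bf Unstable strata} \rm
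The complement of $\cN$ in $\cP$ is the union of smooth strata $\cS_\delta$, for $\delta\ge0$ of the same parity as $d$. On $\cS_\delta$ there is a unique exact sequence
$$0\to L'\to E\to L\to0,\qquad\deg L'-\deg L=\delta,$$
where for $\delta=0$ we require $\xi=L'_p$. The normal space is
$$\nu=H^1(L'^{-1}L)\ \hbox{ if }\delta>0,\qquad\nu=H^1(L'^{-1}L(-p))\ \hbox{ if }\delta=0 .$$
It has dimension $g-1+\delta$ and $g$ respectively.

The split bundles $L'\oplus L$ are parametrized by a variety $Z\cong\Pic\times J$. The two maps $L,L':Z\to\Pic$ are smooth with fibers isomorphic to $J$. When $J$ is the Jacobian, each of them restricts on a fiber of the other to a translate of multiplication by two.

Scalar automorphisms of $E$ act trivially on the complexes $F$ in (\ref{block}), because $se-|\lambda|+|\mu|=0$. So the action of the stabilizer of $L'\oplus L$ can be measured by rescaling $L$ alone. \emph{Weights} always refer to this action, and a subscript $0$ denotes the part of weight zero. Put
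$$D=\det R\Gamma(L^{-1}L'),\qquad\Delta=h^1(L)-h^0(L)=\tfrac12(e+\delta).$$
Then $\Theta$, $D$ and $\det\nu$ have weights $\Delta$, $g-1-\delta$ and $\rk\nu$.

The local cohomology of a complex $T$ along a Harder-Narasimhan stratum has a filtration with associated graded
$$R\Gamma\Big(Z,\big(T\otimes\det\nu\otimes\Sym(\nu\oplus\tau^\vee)\big)_0\Big)[-\rk\nu],\qquad\tau=R\Gamma(L^{-1}L')[1]$$
(\cite{Te2}, and \cite{TW}, Section 1). This comes from filtering by the order of the pole and then pushing forward from the stack of extensions to $Z$. As $\cS_0$ is also the stack of all extensions of $L$ by $L'$, the same formula holds for $\cS_0\subset\cP$.

Both $\nu$ and $\tau^\vee$ have weight one. On $Z$ we have $\omega_\cM\otimes\det\nu=D$ if $\delta>0$, and $\omega_\cP\otimes\det\nu=D$ if $\delta=0$. Also, the direct image of $\omega_\cP$ on $\cM$ is $\omega_\cM[-1]$. We obtain the two statements that we shall use.

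\smallskip
a) If $F^\vee\otimes\det\nu$ has no negative weights, then
$$R\Gamma_{\cS_\delta}(F^\vee)=R\Gamma\big(Z,(F^\vee\otimes\det\nu)_0\big)[-\rk\nu].$$

b) If $F\otimes D$ has no negative weights, then
$$R\Gamma_{\cS_\delta}(\omega_\cP\otimes F)=R\Gamma\big(Z,(F\otimes D)_0\big)[-g-\delta].$$

The codimension of $\cS_\delta$ tends to infinity with $\delta$. Hence, for each of these complexes, the restriction $H^i(\cP,\cdot)\to H^i(\cN,\cdot)$ is onto as soon as all the groups $H^{i+1}_{\cS_\delta}$ vanish.
\end{Thm}

We begin with the stack of all bundles.

\begin{Thm}\label{stack}{\bf Lemma} Let $T$ be a Picard tensor.

a) If $s=1$ or $2$, then $R\Gamma(\cM,\Theta^{-s}\otimes T)=0$.

b) If $s\ge3$, then $H^i(\cM,\omega_\cM\otimes\Theta^s\otimes T)=0$ for $i>0$.
\end{Thm}

\begin{proof}
We may assume that $T$ is a product of $n$ factors $\cH$ or $\cG$. Then $T[-n]$ is the direct image of a bundle $\cV$ on $C^n\times\cM$. This bundle is a product of one copy of $\cE$ or $K\otimes\cE^\vee$ for each factor of $C^n$. Let $\cL$ be the line bundle in the statement, and let $\Theta_\Lambda^h$ be its restriction to $\cM_\Lambda$. So $h=-s$ in a) and $h=s-4$ in b). Let $\mathbb V$ be the derived direct image of $\cL\otimes\cV$ on $C^n$. Then
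$$H^i(\cM,\cL\otimes T)=H^{i+n}(C^n,\mathbb V).$$

For $h=-1$ and $h=-2$ we show that $\mathbb V=0$, by the Hecke version of Bott's reflection (compare \cite{TW}). Cover $C^n$ by affine open sets $U$, each contained in $(C-z)^n$ for some point $z$. Pull back to the Hecke correspondence at $z$, multiplied by $U\times J$. There $\cV$ is a pull-back under both $\pi_1$ and $\pi_2$. The bundle $\cL$ has degrees $(0,h)$ on the fibers of these two maps.

If $h=-1$, the direct image under $\pi_2$ is zero. If $h=-2$, then
$$R\Gamma(\cL\otimes\cV)=R\Gamma(\cL\otimes\omega_{\pi_2}^{-1}\otimes\cV)[-1],$$
and the new line bundle has degrees $(-2,0)$. We can repeat this with $\pi_1$, then with $\pi_2$, and so on. For every $N$, our cohomology is thus the cohomology of a vector bundle shifted by $[-N]$. So it is zero.

Now let $h\ge0$. Only finitely many Harder-Narasimhan strata contribute to $\mathbb V$, and $\mathbb V$ is a bounded complex with coherent cohomology (\cite{TW}, Section 1). In particular it can be computed on an open substack of finite type, so its formation commutes with restriction to points of $C^n$.

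Take a point of $C^n$ whose coordinates are $r$ distinct points $y_i$ with multiplicities $m_i$. Over it, $\cL\otimes\cV$ is the exterior product of an ample line bundle on $J$ with a sum of bundles as in \ref{bwb}, where $n_i\le m_i$. Its cohomology lies in degrees at most
$$\sum\lfloor m_i/2\rfloor\le\sum(m_i-1)=n-r .$$
So the $i$-th cohomology sheaf of $\mathbb V$ has support of dimension at most $n-i$. Therefore $\mathbb V$ has no cohomology on $C^n$ in degree greater than $n$.
\end{proof}

We now prove \ref{van}. We shall use the standard formula
\begin{equation}\label{hook}
S_\alpha(U_0\oplus U_1[\pm1])=\bigoplus_{\kappa\subset\alpha}S_\kappa U_0\otimes S_{(\alpha/\kappa)^t}U_1\,[\pm|\alpha/\kappa|]
\end{equation}
for vector spaces $U_0$ and $U_1$ of dimensions $a$ and $b$, where $t$ denotes the transpose. In particular, this complex is zero unless $\alpha_{a+1}\le b$.

\begin{proof}[Proof of \ref{van} for $s\le2$]
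We work with the dual complex
$$F^\vee=\Theta^{-s}\otimes S_\lambda R\Gamma(E)\otimes S_\mu R\Gamma(K\otimes E^\vee).$$
By \ref{stack} a), it has no cohomology on $\cP$. On $Z$, the second factor has weights at least $0$. The third has weights at least $-|\mu|\ge-s(k-s)$. So the weights of $F^\vee\otimes\det\nu$ are at least
$$g+\tfrac12(\delta-k-l)\ \hbox{ if } s=1,\qquad g+3-k-l\ \hbox{ if } s=2 .$$
When $\delta=0$, both bounds improve by one. By (\ref{sum}), there are no negative weights. If all the weights are positive, \ref{strata} a) gives $R\Gamma(\cN,F^\vee)=0$, and Serre duality finishes the proof.

The weight zero can occur only if $s=2$, $k=4$, $\rho=1$, $\delta>0$ and $|\mu|=4$. In that case $J$ is the Jacobian, $l=g-1$, $d=g+3$ and $\lambda=(g-3,g-3)$. Also $g\ge6$, as (B) is excluded. The part of weight zero is
$$(\Theta^{-2}\otimes\det\nu)\otimes S_\mu R\Gamma(KL^{-1})\otimes S_\lambda R\Gamma(L').$$

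Push this complex forward by $L':Z\to\Pic$. Let $\theta$ be the class of a theta divisor. On a fiber of $L'$, the line bundle $\Theta^{-2}\otimes\det\nu$ is numerically the pull-back of $-2\theta+\theta$ by an isogeny. Its twists by numerically trivial line bundles therefore have cohomology only in degree $g$. The second factor is a summand of a direct image from $C^4$ of such twists. So the cohomology on each fiber lies in degrees at least $g$. The direct image is thus locally a bounded complex of vector bundles in degrees at least $g$.

By (\ref{hook}), its support lies where $h^0(L')\ge2$ or $h^1(L')\ge g-3$. As $\deg L'=(g+3+\delta)/2$, the second condition implies the first. Since $\rho=1$, the curve is generic. So the support has codimension at least $g-1-\delta$. By the acyclicity lemma, the direct image has no cohomology sheaves in degrees less than $g+(g-1-\delta)$.

Now \ref{strata} a) gives $H^i_{\cS_\delta}(F^\vee)=0$ for $i<3g-2$ and all $\delta$. Hence $H^i(\cN,F^\vee)=0$ for $i\le3g-4$. As $\dim\cN=4g-2$, we get $H^i(\cN,\omega_\cN\otimes F)=0$ for $i\ge g+2$. This is enough, because $j+2\ge2g-4\ge g+2$.
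\end{proof}

\bigskip

The Brill-Noether Theorem in rank one plays its main role in the remaining case.

\begin{proof}[Proof of \ref{van} for $s\ge3$]
By \ref{stack} b), and as $j\ge0$, we have $H^i(\cP,\omega_\cP\otimes F[j])=0$ for $i\ge2$. So it suffices to show that
\begin{equation}\label{goal}
H^i_{\cS_\delta}(\omega_\cP\otimes F[j])=0\qquad\hbox{for } i\ge3\hbox{ and all }\delta .
\end{equation}

On $Z$ we have $\cH=\cH(L)\oplus\cH(L')$, and similarly for $\cG$. So $F\otimes D$ is a direct sum of complexes
\begin{equation}\label{piece}
\Theta^s\otimes D\otimes S_\alpha\cH(L)\otimes S_\gamma\cG(L)\otimes T(L'),
\end{equation}
where $\alpha\subset\lambda$ and $T(L')$ is a Picard tensor formed from $L'$. The weight of (\ref{piece}) is
$$w=g-1-\delta+s\Delta-|\alpha|+|\gamma| .$$
Suppose that $w\le0$, and take a line bundle $L$ at which the fiber of $S_\alpha\cH(L)$ is not zero. We determine when this can happen.

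Put $t=l-s$, so that $\alpha$ has at most $s$ rows and $t$ columns. If $\Delta\ge t$, then $\delta=2\Delta-e$ and (\ref{sum}) give
$$w\ \ge\ g-1+e-2t+(s-2)(\Delta-t)\ \ge\ g-1-k-l+2s\ >\ 0 .$$
So $\Delta<t$. Define
$$a=\min\big(h^0(L),\,s,\,t-\Delta\big),\qquad b=a+\Delta\le t .$$
The fiber of $\cH(L)$ is $H^0(L)^*\oplus H^1(L)^*[1]$. Therefore
\begin{equation}\label{size}
|\alpha|\le st-(s-a)(t-b).
\end{equation}
Indeed, this follows from (\ref{hook}) if $a=h^0(L)$, and it is trivial otherwise. Consequently
$$w\ \ge\ w_0:=g-1-\delta-a(l-b).$$

If $a=0$, then $w_0=g-1+e-2b\ge g-1-k-l+2s>0$. If $a=1$, then $w_0=g+1-k-b\ge g+1-k-l+s>0$. So $a\ge2$.

Put $u=k-2a$. Then $2b=l-u+\delta$, and $w_0$ can be written in two ways:
\begin{align}
4w_0&=\rho-1+u(u+e)+2(a-2)\delta,\label{first}\\
w_0&=(g-ab)-1-au+(a-1)\delta.\label{second}
\end{align}
We have $u(u+e)\ge-e^2/4$. If $\rho>1+e^2/4$, then (\ref{first}) contradicts $w\le0$. In that case all the weights are positive, and (\ref{goal}) follows from \ref{strata} b).

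Assume from now on that $C$ is generic. Then $ab\le h^0(L)h^1(L)\le g$. If $u<0$, then (\ref{second}) gives $w_0\ge a-1>0$. So $u\ge0$. Now (\ref{first}) gives $4w_0\ge-1$. It follows that $w=w_0=0$. In particular there are no negative weights, and \ref{strata} b) applies. Moreover
$$\rho+u(u+e)+2(a-2)\delta=1 .$$
If $\rho=0$, this forces $u=1$ and $e=0$, which is the excluded case (A). Hence $\rho=1$, $u=0$ and $(a-2)\delta=0$. So $J$ is the Jacobian, and (\ref{second}) gives
$$a=k/2,\qquad b=(l+\delta)/2,\qquad g-ab=1-\delta .$$
As $(a+1)(b+1)>g$, we must have $h^0(L)=a$. As $w=w_0$, the partition $\gamma$ is empty and equality holds in (\ref{size}). So $\alpha$ has $(s-a)b$ boxes below its $a$-th row.

This applies to every $L$ in the support of $S_\alpha\cH(L)$. So this complex on $\Pic$ is supported on the locus $h^0(L)\ge a$, which has dimension $g-ab$. By (\ref{hook}), its fibers lie in degrees at most $-(s-a)b$, and hence so do its cohomology sheaves.

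On a fiber of $L:Z\to\Pic$, the line bundle $\Theta^s\otimes D$ is numerically the pull-back of $(s-1)\theta$ by an isogeny, so it is ample. The complex $T(L')$ is a summand of the direct image, shifted by $[n]$, of a family of numerically trivial line bundles parametrized by some $C^n$. Ample line bundles on $J$ have no higher cohomology. So $\Theta^s\otimes D\otimes T(L')$ has no cohomology in positive degrees on any fiber.

By the projection formula, the cohomology of (\ref{piece}) on $Z$ lies in degrees at most $(1-\delta)-(s-a)b$. We also have $j\ge(k-s)t\ge(k-s)b$ and $k-a=a$. By \ref{strata} b), the complex $R\Gamma_{\cS_\delta}(\omega_\cP\otimes F[j])$ therefore lies in degrees at most
$$(g+\delta)+(1-\delta)-(s-a)b-(k-s)b\ =\ 1+g-ab\ =\ 2-\delta .$$
This proves (\ref{goal}).
\end{proof}
\end{section}

\end{document}
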